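# Active Brownian particles: extremal moments and exact bounds for reversible active motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The displacement moments of an active Brownian particle (ABP) are known exactly in every dimension, and its kurtosis separates it from the active Ornstein-Uhlenbeck process. We show that these exact expressions are optimal lower bounds for other models. We consider any isotropic propulsion generated by a Markov process with detailed balance, allowing for tumbles, speed fluctuations and hidden variables. Among all such processes with the mean squared displacement of the ABP, the ABP has the smallest kurtosis at every time, and equality at a single time identifies it. For a subclass that includes run-and-tumble and Ornstein-Uhlenbeck propulsion, we prove the corresponding statement for all higher even moments. For an arbitrary mean squared displacement we obtain a sharp bound on the long-time tail of the kurtosis. Finally, we bound the generating function of the displacement. In polymer language, the worm-like chain gains the least free energy from a stretching force.

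## I. Introduction

Self-propelled colloids and microorganisms move along a direction that they forget over a finite time. In the active Brownian particle (ABP) the speed is fixed and the heading diffuses. A run-and-tumble particle (RTP) reorients in sudden events, while in the active Ornstein-Uhlenbeck process (AOUP) the velocity is Gaussian. These three models, and infinitely many others, can have exactly the same mean squared displacement (MSD). They differ only in higher moments.

Shee, Dhar and Chaudhuri [1] extended the Laplace transform method of Hermans and Ullman [2] to compute ABP moments in $d$ dimensions with translational noise. They related the trajectories to equilibrium polymers and, following [3,4], used the kurtosis to separate the ABP from the AOUP. A negative long-time tail of the kurtosis had been found in [5]. Later work treated traps [6], fluctuating speeds [7], inertia [8] and general turning-angle distributions [9,10]. The full scattering function was used to test models against experiment in [11]. On the polymer side, all moments of the worm-like chain (WLC) follow from sums over lattice paths [12], and kinkable and other generalized chains have been solved [13].

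These works solve specified models and compare the answers. Such a comparison cannot show whether a kurtosis that agrees with the ABP formula might come from some other mechanism. General bounds on generating functions and kurtosis have been studied for currents in driven networks [14,15], where they involve the entropy production or the affinity and size of a cycle. We know of no corresponding result that compares an arbitrary propulsion mechanism with the ABP.

In this paper we make that comparison for all *reversible* models, defined in Sec. II, in any dimension $d\ge2$. The reference ABP has the same translational diffusivity, mean squared speed and initial decay rate of the velocity correlation. Our results are the following.

1) Every reversible model with the MSD of the ABP obeys $\langle \mathbf r^4\rangle\ge\langle \mathbf r^4\rangle_{\rm ABP}$ at all times. If equality holds at one time $t>0$, the model is the ABP.

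2) For the subclass of *scalar* models, which contains the RTP and the AOUP, $\langle \mathbf r^{2n}\rangle\ge\langle \mathbf r^{2n}\rangle_{\rm ABP}$ for all $n$ and $t$, whatever the MSD. If equality holds for one $n\ge2$ and one $t>0$, the model is the ABP.

3) For every reversible model, the MSD alone gives a sharp lower bound on the Laplace transform of the fourth moment, and on the $1/t$ tail of the kurtosis.

4) For every reversible model, the Laplace transform in time of $\langle e^{hx}\rangle$ and its growth rate are at least those of the ABP, for all real $h$.

Sec. II defines the models. Results 1–3 are derived in Sec. III. Sec. IV gives result 4 and its meaning for polymers. In Sec. V we turn to the kurtosis and compare the standard models, and Sec. VI discusses the scope of the results.

## II. Definition of model

The position evolves as

$$d\mathbf r=\mathbf v(t)\,dt+\sqrt{2D}\,d\mathbf B,\qquad \mathbf r(0)=0, \tag{1}$$

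where $\mathbf B$ is a standard Brownian motion and $D\ge0$. The propulsion $\mathbf v(t)=\mathbf v(\xi(t))$ is a function of a stationary Markov process $\xi$, independent of $\mathbf B$. The state $\xi$ may contain any number of unobserved variables. Its transition operators $e^{t\mathcal L}$ are strongly continuous on square-integrable functions, with scalar product $\langle f,g\rangle=\langle fg\rangle$. We define

$$C(t)=\langle \mathbf v(0)\cdot\mathbf v(t)\rangle,\qquad v_0^2=C(0),\qquad \gamma=-\dot C(0^+)/C(0). \tag{2}$$

We call the model **reversible** if:

(i) $\xi$ obeys detailed balance, so that $\mathcal L$ is self-adjoint;

(ii) the law of the process $\mathbf v$ is invariant under orthogonal transformations;

(iii) all moments of $|\mathbf v|$ are finite, and $0<\gamma<\infty$.

Condition (i) concerns only the propulsion. The motion in Eq. (1) is still active.

The reference ABP has speed $v_0$ and rotational diffusivity $D_r=\gamma/(d-1)$. Its moments $\langle \mathbf r^{2n}\rangle$ do not depend on the initial heading, so the expressions of [1] apply to the stationary ensemble used here. From now on we set $v_0=1$ and write $\mathbf v=s\,\mathbf u$, with $s\ge0$ and $|\mathbf u|=1$. A prime denotes the value of a quantity after a time lag $\epsilon$.

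We use the Dirichlet form

$$\mathcal E(f,g)=\lim_{\epsilon\to0}\frac{\langle (f'-f)(g'-g)\rangle}{2\epsilon}, \tag{3}$$

which equals $\langle -\mathcal Lf,g\rangle$ when $f$ is in the domain of $\mathcal L$. For $f=g$ the limit is monotone. By the spectral theorem, $\langle f,e^{t\mathcal L}f\rangle$ is a positive mixture of exponentials. Jensen's inequality then gives

$$\langle f,e^{t\mathcal L}f\rangle\ge\langle f^2\rangle\, e^{-t\,\mathcal E(f,f)/\langle f^2\rangle}, \tag{4}$$

with equality at some $t>0$ only if $f$ is an eigenfunction.

We call a reversible model **scalar** if it has the following structure. The state is $\xi=(\eta,\mathbf u)$, the heading is uniform and independent of $\eta$ at a fixed time, and $s=s(\eta)$. Moreover, for every spherical harmonic $Y$ of degree $l$,

$$e^{t\mathcal L}\,[f(\eta)Y(\mathbf u)]=(T^{(l)}_tf)(\eta)\,Y(\mathbf u),\qquad T^{(l)}_tf\ge0\ \text{ whenever } f\ge0 . \tag{5}$$

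This class is broad. Let $\eta$ be any process with detailed balance. Given its history, let the heading diffuse and tumble isotropically, with rates and turning-angle distribution that depend on $\eta$. The degree $l$ then relaxes at a real rate $\lambda_l(\eta)$, and $T^{(l)}_tf$ is the conditional mean of $f(\eta(t))\exp[-\int_0^t\lambda_l]$. Hence Eq. (5) holds. This covers tumbles, reversals, pauses and fluctuating speeds.

The AOUP is scalar with $\eta=|\mathbf v|$. Its transition density depends on angles through a factor $e^{a\mathbf v\cdot\mathbf v'}$ with $a>0$, whose harmonic coefficients are positive Bessel functions.

Let $\mathbf R=\int_0^t\mathbf v\,dt'$ be the active displacement, and $X$ its $x$-component. Isotropy and the independence of $\mathbf B$ give

$$\langle \mathbf r^{2n}\rangle=\frac{d(d+2)\cdots(d+2n-2)}{(2n-1)!!}\sum_{k=0}^n\binom{2n}{2k}(2n-2k-1)!!\,(2Dt)^{n-k}\langle X^{2k}\rangle, \tag{6}$$

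$$\langle X^{2k}\rangle=(2k)!\int_{0<t_1<\dots<t_{2k}<t}C_{2k}\;dt_1\cdots dt_{2k},\qquad C_{2k}=\langle v_x(t_1)\cdots v_x(t_{2k})\rangle . \tag{7}$$

The correlation $C_{2k}$ is a continuous function of the lags $\tau_j=t_{j+1}-t_j$. All coefficients in Eqs. (6) and (7) are nonnegative, so it suffices to bound $C_{2k}$.

## III. Exact bounds on moments

### A. Orientational correlations

Let $G_l$ be the Gegenbauer polynomials of the sphere in $d$ dimensions, normalized by $G_l(1)=1$. Thus $G_1(c)=c$ and $G_2(c)=(dc^2-1)/(d-1)$. Let $Y_l(\mathbf u)$ be the positive multiple of $G_l(u_x)$ with unit mean square. Then [16]

$$u_xY_l=b_{l+1}Y_{l+1}+b_lY_{l-1},\qquad b_l^2=\frac{l(l+d-3)}{(2l+d-2)(2l+d-4)}\quad(l\ge2), \tag{8}$$

with $b_0=0$, $b_1^2=1/d$, and $b_l>0$ for $l\ge1$. For the ABP, harmonics of degree $l$ decay at the rate

$$\gamma_l=a_l\gamma,\qquad a_l=\frac{l(l+d-2)}{d-1}.$$

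For a general reversible model, averaging over the direction of the $x$-axis gives

$$\langle s\,Y_l(\mathbf u)\;s'\,Y_k(\mathbf u')\rangle=\delta_{lk}\,\langle ss'\,G_l(c)\rangle,\qquad c=\mathbf u\cdot\mathbf u'. \tag{9}$$

The derivative of $G_l$ is $a_l$ times the normalized polynomial of degree $l-1$ in dimension $d+2$, which is bounded by one on $[-1,1]$ [16]. Hence $1-G_l(c)\le a_l(1-c)$. Since $a_l\ge1$ for $l\ge1$,

$$(s-s')^2+2ss'[1-G_l(c)]\le a_l\left[(s-s')^2+2ss'(1-c)\right]=a_l|\mathbf v'-\mathbf v|^2 .$$

Averaging and dividing by $2\epsilon$, we obtain

$$\tilde\gamma_l:=\mathcal E(sY_l,sY_l)=\lim_{\epsilon\to0}\frac{1-\langle ss'G_l(c)\rangle}{\epsilon}\le\gamma_l,\qquad l\ge1 . \tag{10}$$

At fixed $\gamma$, no model has a larger initial decay rate for these modes than the ABP.

We also need a criterion for equality. **A reversible model is the ABP if**

$$s\equiv1,\qquad \langle G_l(\mathbf u(0)\cdot\mathbf u(\tau))\rangle=e^{-\gamma_l\tau}\quad\text{for } l=1,2 \text{ and } 0\le\tau\le t, \tag{11}$$

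for some $t>0$.

To see this, note that by isotropy every harmonic of degree $l=1,2$ has normalized autocorrelation $e^{-\gamma_l\tau}$. It saturates Eq. (4) and is therefore an eigenfunction. Hence the first two moments of $\Delta\mathbf u=\mathbf u'-\mathbf u$, conditioned on $\xi(0)$, are those of rotational diffusion. Next,

$$|\Delta\mathbf u|^4=4(1-c)^2=\frac{4(d-1)}{d}\left\{a_2[1-G_1(c)]-[1-G_2(c)]\right\}.$$

Thus $\langle|\Delta\mathbf u|^4\rangle=O(\epsilon^2)$, and the Cauchy-Schwarz inequality gives $\langle|\Delta\mathbf u|^3\rangle=O(\epsilon^{3/2})$.

Now expand any harmonic $Y(\mathbf u')$ of degree $l$ to second order in $\Delta\mathbf u$. This shows that $(e^{\epsilon\mathcal L}-1)Y/\epsilon\to D_r\nabla_u^2Y=-\gamma_lY$ in $L^1$. Therefore $e^{\tau\mathcal L}Y=e^{-\gamma_l\tau}Y$ for all $l$ and $\tau$. Given the entire past of $\xi$, the heading is then distributed according to the heat kernel on the sphere, which proves the criterion.

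### B. Fourth moment

Suppose that a reversible model has the MSD of the ABP, so that $C(t)=e^{-\gamma t}$. By Eq. (4), $\mathcal L\mathbf v=-\gamma\mathbf v$. Using this at both ends of the four-point function gives

$$C_4=e^{-\gamma\tau_1}\,\Phi(\tau_2)\,e^{-\gamma\tau_3},\qquad \Phi(\tau)=\langle v_x^2,e^{\tau\mathcal L}v_x^2\rangle . \tag{12}$$

The initial slope of $\Phi$ follows from an algebraic identity, of the kind used in fourth moment theorems for eigenfunctions of Markov generators [17]:

$$(y'^2-y^2)^2=\tfrac43(y'-y)(y'^3-y^3)-\tfrac13(y'-y)^4 . \tag{13}$$

For $y=v_x$, the eigenvalue equation gives $\langle(y'-y)(y'^3-y^3)\rangle=2(1-e^{-\gamma\epsilon})\langle v_x^4\rangle$. We introduce

$$m=\langle s^4\rangle\ge1,\qquad J=\lim_{\epsilon\to0}\frac{\langle|\mathbf v'-\mathbf v|^4\rangle}{\epsilon}\ge0,$$

which measure speed fluctuations and jumps. The limit $J$ exists and is finite by Eq. (13), because the limit in Eq. (3) is monotone and nonnegative.

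For an isotropic vector $\mathbf w$ one has $\langle w_x^4\rangle=3\langle\mathbf w^4\rangle/[d(d+2)]$. We therefore find

$$\mathcal E(v_x^2,v_x^2)=\frac{4\gamma m-J/2}{d(d+2)},\qquad \langle v_x^4\rangle-\frac1{d^2}=\frac{3dm-d-2}{d^2(d+2)} .$$

Applying Eq. (4) to $v_x^2-1/d$ gives

$$\Phi(\tau)\ge\frac{1+Qe^{-\Gamma\tau}}{d^2},\qquad Q=\frac{3dm-d-2}{d+2},\qquad \Gamma=\frac{d\,(4\gamma m-J/2)}{3dm-d-2}. \tag{14}$$

Since $3dm-d-2\ge2(d-1)m$, we have

$$Q\ge Q_0:=\frac{2(d-1)}{d+2},\qquad \Gamma\le\frac{2d\gamma}{d-1}=\gamma_2 .$$

For the ABP, $\Phi=(1+Q_0e^{-\gamma_2\tau})/d^2$. Thus $\Phi\ge\Phi_{\rm ABP}$ at every lag, and Eqs. (6), (7) and (12) lead to

$$\boxed{\;\langle\mathbf r^4(t)\rangle\ge\langle\mathbf r^4(t)\rangle_{\rm ABP}\quad\text{for all } t>0 .\;} \tag{15}$$

If equality holds at some $t>0$, then $\Phi=\Phi_{\rm ABP}$ on $[0,t]$. At $\tau=0$ this gives $m=1$, so $s\equiv1$. Then $\Phi=(1+Q_0\langle G_2\rangle)/d^2$, and Eq. (11) holds. The model is the ABP, which completes result 1.

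Let a subscript $p$ denote the Laplace transform in time. Eq. (14) gives the refined bound

$$\langle\mathbf R^4\rangle_p\ge\frac{8(d+2)}{d\,p^2(p+\gamma)^2}\left[\frac1p+\frac{Q}{p+\Gamma}\right]. \tag{16}$$

It also holds after inverting both sides, since Eq. (14) is pointwise. For $Q=Q_0$ and $\Gamma=\gamma_2$, the right side is the $D=0$ result of [1].

### C. Moments of arbitrary order

We now consider scalar models, with no condition on the shape of $C(t)$. Averages of functions of $\eta$ refer to its stationary law. The addition theorem for harmonics shows that $T^{(l)}_\tau f$ is the mean of $f(\eta(\tau))\,G_l(\mathbf u(0)\cdot\mathbf u(\tau))$ given $\eta(0)$. Thus $T^{(l)}_\tau$ has a symmetric nonnegative kernel and $T^{(l)}_\tau1\le1$, with equality for $l=0$. In particular it is a contraction on every $L^q$.

Each factor $v_x=su_x$ changes $l$ by one, according to Eq. (8). Hence

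$$C_{2n}=\sum_{\text{paths}}w\,M,\qquad M=\left\langle s\,T^{(l_1)}_{\tau_1}\,s\,T^{(l_2)}_{\tau_2}\,s\cdots s\,T^{(l_{2n-1})}_{\tau_{2n-1}}\,s\right\rangle . \tag{17}$$

The sum runs over paths $l_0,\dots,l_{2n}$ of nonnegative integers with steps $\pm1$ and $l_0=l_{2n}=0$. The weight $w>0$ is the product of $b_l^2$ over the upward steps $l-1\to l$. Each operator acts on everything to its right. For the ABP,

$$M_{\rm ABP}=\exp\Big(-\sum_j\gamma_{l_j}\tau_j\Big),$$

and Eq. (17) is the known path expansion for the WLC [12].

We will show that $M\ge M_{\rm ABP}$ for each path. The operators in $M$ do not commute, so Eq. (4) is not enough. Instead we follow a logarithmic average through the product, in the spirit of entropy proofs of inequalities for walks on graphs [18]. For $f\ge0$ define

$$W(f)=\langle s^2\ln f\rangle,\qquad S=W(s),$$

where states with $s=0$ do not contribute. Because $\langle s^2\rangle=1$, Jensen's inequality gives $S\ge0$, with equality only if $s\equiv1$. We claim that, for square-integrable $f\ge0$,

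$$W(sf)=W(f)+S, \tag{18a}$$

$$\ln\langle sf\rangle\ge W(f)-S, \tag{18b}$$

$$W(T^{(l)}_\tau f)\ge W(f)-\tilde\gamma_l\tau\qquad(l\ge1), \tag{18c}$$

$$W(T^{(0)}_\tau f)\ge W(f)-2S . \tag{18d}$$

Eq. (18a) is immediate. Eq. (18b) is Jensen's inequality for $f/s$ under the probability weight $s^2$.

Eq. (18c) is a Donsker-Varadhan estimate [19], which we derive for completeness. Drop the index $l$, and put $f_\tau=T_\tau f$ and $F=f_\tau+\delta$ with $\delta>0$. Since $T_\epsilon1\le1$,

$$\left\langle \frac{s^2}{F}\,(T_\epsilon-1)f_\tau\right\rangle\ge\left\langle\frac{s^2}{F}\,T_\epsilon F\right\rangle-1\ge\langle s\,T_\epsilon s\rangle-1 .$$

The second step symmetrizes the nonnegative kernel and uses $s^2F'/F+s'^2F/F'\ge2ss'$. For $\tau>0$ the function $f_\tau$ is differentiable in $L^2$, because the semigroup is self-adjoint. Dividing by $\epsilon$ and using Eq. (10), we get $\partial_\tau W(f_\tau+\delta)\ge-\tilde\gamma_l$. Integrating over $\tau$ and letting $\delta\downarrow0$ gives Eq. (18c).

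For Eq. (18d) we may assume $f\ge\delta>0$ and remove the cutoff by monotone convergence. Put $T=T^{(0)}_{\tau/2}$, $\rho=s^2$ and $\rho_1=T\rho$. Concavity of the logarithm and symmetry of $T$ give

$$W(T^2f)\ge\langle\rho\,T\ln Tf\rangle=\langle\rho_1\ln Tf\rangle .$$

The joint convexity of $a\ln(a/b)$ gives

$$\left\langle\rho_1\ln\frac{\rho_1}{Tf}\right\rangle\le\left\langle\rho\ln\frac{\rho}{f}\right\rangle=2S-W(f).$$

Finally $\langle\rho_1\ln\rho_1\rangle\ge0$, because $\langle\rho_1\rangle=1$. These three inequalities give Eq. (18d).

Now read $M$ from right to left, and let $z$ be the number of indices $1\le j\le2n-1$ with $l_j=0$. The first $2n-1$ factors of $s$ each add $S$ to $W$. Each of the $z$ operators with $l_j=0$ costs at most $2S$, and the final average costs $S$. Therefore

$$M\ge\exp\Big[2(n-1-z)S-\sum_{j:\,l_j\ge1}\tilde\gamma_{l_j}\tau_j\Big]. \tag{19}$$

A path can visit zero only at even $j$, so $z\le n-1$. Together with Eq. (10), this gives $M\ge M_{\rm ABP}$. Thus every correlation $C_{2n}$ is at least its ABP value, and

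$$\boxed{\;\langle\mathbf r^{2n}(t)\rangle\ge\langle\mathbf r^{2n}(t)\rangle_{\rm ABP}\quad\text{for all } n\ge1,\ t>0 .\;} \tag{20}$$

Suppose equality holds for some $n\ge2$ and $t>0$. By continuity, $M=M_{\rm ABP}$ for every path and all lags with $\sum_j\tau_j\le t$. A path that reaches $l=2$ has $z<n-1$, so Eq. (19) forces $S=0$ and $s\equiv1$. On such a path, set all lags to zero except one with $l_j=1$, or one with $l_j=2$. This gives Eq. (11), and completes result 2.

Eqs. (15) and (20) came from pointwise bounds on $C_{2n}$. They therefore remain true, with their equality statements, when the displacement is $\int\phi(t-t')\mathbf v(t')\,dt'$ plus independent isotropic Gaussian noise, for any positive response function $\phi$. This includes a harmonic trap and its steady state, where $\phi=e^{-kt}$. It also includes a free particle with inertial time $\tau_I$, where $\phi=1-e^{-t/\tau_I}$.

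### D. Fourth moment for an arbitrary MSD

We return to general reversible models and allow any $C(t)$. Fix $p>0$ and define

$$\boldsymbol\chi=(p-\mathcal L)^{-1}\mathbf v,\qquad \tilde C=\langle\mathbf v\cdot\boldsymbol\chi\rangle,\qquad A=\langle\boldsymbol\chi^2\rangle,\qquad \bar\gamma=\tilde C/A-p .$$

Here $\tilde C=p^2\langle\mathbf R^2\rangle_p/2$ is the Laplace transform of $C$, and $A=-d\tilde C/dp$. Both are fixed by the MSD. Also $\bar\gamma>0$, since $\tilde C-pA=\sum_i\mathcal E(\chi_i,\chi_i)$. All moments of $\boldsymbol\chi$ are finite, because $p(p-\mathcal L)^{-1}$ is an average of transition operators.

For a unit vector $\mathbf e$, write $\chi_e=\mathbf e\cdot\boldsymbol\chi$ and $f_e=(\mathbf e\cdot\mathbf v)\chi_e$. An overline denotes the uniform average over $\mathbf e$. The Laplace transform of Eq. (7) is

$$\langle\mathbf R^4\rangle_p=\frac{8d(d+2)}{p^2}\,\overline{\langle f_e,(p-\mathcal L)^{-1}f_e\rangle}. \tag{21}$$

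For any trial function $g$,

$$\langle f,(p-\mathcal L)^{-1}f\rangle\ge2\langle fg\rangle-p\langle g^2\rangle-\mathcal E(g,g), \tag{22}$$

with equality at $g=(p-\mathcal L)^{-1}f$. We choose $g=q_e(\boldsymbol\chi)+g_0$, with $g_0$ constant and

$$q_e(\mathbf y)=\alpha\,(\mathbf e\cdot\mathbf y)^2-\beta\,\mathbf y^2,\qquad \alpha=\frac{p+\bar\gamma}{p+a_2\bar\gamma},\qquad \beta=\frac{\alpha k}{d+2},\qquad k=3-2\alpha .$$

Note that $1\le k\le2+1/d$.

The value of $\beta$ is chosen to produce the following identity. For two vectors $\mathbf y,\mathbf y'$, put $\boldsymbol\Delta=\mathbf y'-\mathbf y$ and $\mathbf y_0=(\mathbf y+\mathbf y')/2$. Then

$$\overline{2\Delta_e\,[y'_eq_e(\mathbf y')-y_eq_e(\mathbf y)]-[q_e(\mathbf y')-q_e(\mathbf y)]^2}=4\beta\Big(\frac{2\alpha}{d}-\beta\Big)(\mathbf y_0\cdot\boldsymbol\Delta)^2+\frac{\alpha^2\boldsymbol\Delta^4}{d(d+2)} . \tag{23}$$

To verify it, expand about $\mathbf y_0$. The increment of $q_e$ is $\boldsymbol\Delta\cdot\nabla q_e(\mathbf y_0)$. The increment of the cubic $y_eq_e$ is its gradient term plus $\Delta_eq_e(\boldsymbol\Delta)/4$. Then use

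$$\overline{(\mathbf e\cdot\mathbf y_0)^2(\mathbf e\cdot\boldsymbol\Delta)^2}=\frac{\mathbf y_0^2\boldsymbol\Delta^2+2(\mathbf y_0\cdot\boldsymbol\Delta)^2}{d(d+2)} .$$

The terms in $\mathbf y_0^2\boldsymbol\Delta^2$ cancel because $6\alpha-4\alpha^2=2(d+2)\beta$.

The right side of Eq. (23) is nonnegative, since $dk<2(d+2)$. Take $\mathbf y=\boldsymbol\chi$, average, divide by $2\epsilon$, and use $-\mathcal L\boldsymbol\chi=\mathbf v-p\boldsymbol\chi$. This gives

$$\overline{\mathcal E(q_e,q_e)}\le2\,\overline{\mathcal E(\chi_e,\chi_eq_e)}=2\,\overline{\langle f_eq_e\rangle}-2p\,\overline{\langle\chi_e^2q_e\rangle}.$$

Inserting this in Eq. (22) and optimizing $g_0$, we find

$$\overline{\langle f_e,(p-\mathcal L)^{-1}f_e\rangle}\ge p\,\omega\,\langle\boldsymbol\chi^4\rangle+\frac1p\left[\frac{\tilde C}{d}+p\Big(\beta-\frac\alpha d\Big)A\right]^2, \tag{24}$$

where

$$\omega=\frac{\overline{2\chi_e^2q_e-q_e^2}}{\boldsymbol\chi^4}=\frac{\alpha^2}{d(d+2)}\left[1+2k-\frac{dk^2}{d+2}\right]>0 .$$

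We may therefore replace $\langle\boldsymbol\chi^4\rangle$ by its lower bound $A^2$. The result depends on the model only through $\tilde C$ and $A$.

To evaluate it, consider the ABP with decay rate $\bar\gamma$ and squared speed $\tilde C^2/A$. It has the same $\tilde C$ and $A$, and for it every step above is an equality:

- $|\boldsymbol\chi|$ is constant, so $\langle\boldsymbol\chi^4\rangle=A^2$ and $\mathbf y_0\cdot\boldsymbol\Delta=0$;
- $\langle\boldsymbol\Delta^4\rangle=O(\epsilon^2)$;
- $(p-\mathcal L)^{-1}f_e=\alpha\chi_e^2+\text{const}$ belongs to our trial family.

The bound thus equals the fourth moment of this ABP, which we read off from Eq. (16):

$$\boxed{\;\langle\mathbf R^4\rangle_p\ge\frac{8\tilde C^2}{d\,p^2}\left[\frac{d+2}{p}+\frac{2(d-1)}{p+2d\bar\gamma/(d-1)}\right]\quad\text{for all } p>0 .\;} \tag{25}$$

This is the first part of result 3. The ABP attains it for every $p$.

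## IV. Generating function and stretching of equilibrium polymers

Let $Z(h,t)=\langle e^{hX(t)}\rangle$, which may be infinite. It is even in $h$, so we take $h\ge0$. Translational noise only multiplies it by $e^{Dh^2t}$. For scalar models, Eq. (20) with $D=0$ already gives $Z\ge Z_{\rm ABP}$ at every time. We now treat all reversible models.

The starting point is the analogue of Eq. (22),

$$Z_p(h)\ge2\langle g\rangle-p\langle g^2\rangle-\mathcal E(g,g)+h\langle v_xg^2\rangle, \tag{26}$$

valid when $\mathcal E(g,g)$ and $\langle(1+s)g^2\rangle$ are finite.

To justify it, replace $hv_x$ by $V=\min(hv_x,N)$, which can only decrease $Z$. The Feynman-Kac formula gives $Z=\langle1,e^{tH}1\rangle$, where $H=\mathcal L+V$ is defined as a sum of quadratic forms. For bounded $f$ we have $\langle f,e^{tH}f\rangle\le\|f\|_\infty^2Z$. If $Z_p$ is finite, $H$ therefore has no spectral weight in $[p,\infty)$. Completing the square in $Z_p=\langle1,(p-H)^{-1}1\rangle$ and letting $N\to\infty$ gives Eq. (26). If $Z_p$ is infinite there is nothing to prove.

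Take the finite sum $g=\varphi_0+s\sum_{l\ge1}\varphi_lY_l$, with all $\varphi_l\ge0$. By Eqs. (8)–(10), the right side of Eq. (26) is

$$2\varphi_0-p\sum_{l\ge0}\varphi_l^2-\sum_{l\ge1}\tilde\gamma_l\varphi_l^2+2hb_1\varphi_0\varphi_1+2h\langle s^3\rangle\sum_{l\ge1}b_{l+1}\varphi_l\varphi_{l+1}. \tag{27}$$

Since $\tilde\gamma_l\le\gamma_l$ and $\langle s^3\rangle\ge1$, this is at least the same expression for the ABP.

For the ABP, replacing $\varphi_l$ by $|\varphi_l|$ does not decrease Eq. (27), and finite sums of the $Y_l$ are dense in the form domain of functions of $u_x$. The supremum of Eq. (27) is therefore $Z_p^{\rm ABP}$. Both are infinite when $p$ does not exceed the top eigenvalue, because the corresponding eigenfunction is positive.

The function $\ln Z$ is convex in $t$ and vanishes at $t=0$. Hence $\Lambda(h)=\lim_{t\to\infty}t^{-1}\ln Z$ exists, and it is the abscissa of convergence of $Z_p$. We arrive at result 4:

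$$\boxed{\;Z_p(h)\ge Z_p^{\rm ABP}(h),\qquad \Lambda(h)\ge\Lambda_{\rm ABP}(h).\;} \tag{28}$$

Here $\Lambda_{\rm ABP}$ is the top eigenvalue of $D_r\nabla_u^2+hu_x$, which in $d=2$ is given by a Mathieu characteristic value [20]. The Legendre transform of $\Lambda$, which describes large deviations of the mean velocity, is thus largest for the ABP.

In the polymer mapping, time plays the role of contour length and $\mathbf v$ that of the tangent vector. For $D=0$ the ABP is the WLC of persistence length $v_0/\gamma$ [1]. A reversible model is a chain with a symmetric transfer operator. Scalar models include kinkable chains [13] and chains with alternating stiff and soft segments of random length.

A tension $hk_BT$ lowers the free energy by $k_BT\ln Z$. At fixed $v_0$ and $\gamma$, the WLC therefore gains the least free energy at every tension. This holds per unit length for all long reversible chains, and at every length for scalar ones.

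## V. Comparison of ABP with other active processes

In the stationary ensemble $\langle\mathbf r\rangle=0$, and the kurtosis is

$$\mathcal K=\frac{d\,\langle\mathbf r^4\rangle}{(d+2)\langle\mathbf r^2\rangle^2}-1 .$$

By Eq. (15), every reversible model with the MSD of the ABP has $\mathcal K(t)\ge\mathcal K_{\rm ABP}(t)$. Any model other than the ABP lies strictly above this curve at all times.

The AOUP has $\mathcal K=0$, so $\mathcal K_{\rm ABP}<0$ for all $t>0$, $d$ and $D$. By Eq. (20), all higher ABP moments are also strictly below their Gaussian values. The non-strict form of this one comparison can also be reached through Newman's inequalities [21] and the recent Lee-Yang theorem for $O(d)$ spins [22], by taking the continuum limit of a spin chain. That route compares the ABP only with a Gaussian.

Consider next a general MSD, with $C_0=\int_0^\infty C\,dt$ and $\tau_*=C_0^{-1}\int_0^\infty tC\,dt$ finite. Then $\langle\mathbf R^2\rangle=2C_0(t-\tau_*)+o(1)$, and $D_{\rm eff}=D+C_0/d$. As $p\to0$, we have $\tilde C=C_0[1-p\tau_*+o(p)]$ and $\bar\gamma\to1/\tau_*$.

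The cumulant $\langle\mathbf r^4\rangle-(1+2/d)\langle\mathbf r^2\rangle^2$ does not depend on $D$. By Eq. (25), its Laplace transform is at least

$$-\frac{8(4d-1)\,C_0^2\tau_*}{d^2p^2}+o(p^{-2}).$$

The cumulant divided by $t$ therefore cannot eventually stay below any constant smaller than $-8(4d-1)C_0^2\tau_*/d^2$. This gives the second part of result 3:

$$\boxed{\;\limsup_{t\to\infty}\,t\,\mathcal K(t)\ge-\frac{2(4d-1)}{d(d+2)}\left(1-\frac{D}{D_{\rm eff}}\right)^2\tau_* .\;} \tag{29}$$

The numerical constant is $7/4$ in two dimensions and $22/15$ in three, and the ABP attains it. Every quantity on the right can be read from the MSD.

For $C=e^{-\gamma t}$, the refined bound (14) is exact for all three standard models, because $v_x^2-1/d$ is an eigenfunction in each. With $D=0$, it gives $t\mathcal K\to2(Q/\Gamma-1/\gamma)$. For the RTP we take uniform tumbles at rate $\gamma$.

| Model | $m$ | $J/\gamma$ | $Q$ | $\Gamma/\gamma$ | $\lim\gamma t\mathcal K$ |
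|---|---|---|---|---|---|
| ABP | $1$ | $0$ | $Q_0$ | $\frac{2d}{d-1}$ | $-\frac{2(4d-1)}{d(d+2)}$ |
| RTP | $1$ | $\frac{4(d+1)}{d}$ | $Q_0$ | $1$ | $\frac{2(d-4)}{d+2}$ |
| AOUP | $\frac{d+2}{d}$ | $0$ | $2$ | $2$ | $0$ |

The same bound shows what a near-equality implies. From Eq. (14),

$$\frac Q\Gamma\ge\frac{Q_0}{\gamma_2}\,\frac{m^2}{m-J/8\gamma}\ge\frac{Q_0}{\gamma_2}\Big(m+\frac{J}{8\gamma}\Big).$$

Hence every reversible model with $C=e^{-\gamma t}$ and $D=0$ obeys

$$\liminf_{t\to\infty}\,\gamma t\,(\mathcal K-\mathcal K_{\rm ABP})\ge\frac{2(d-1)^2}{d(d+2)}\left[(m-1)+\frac{J}{8\gamma}\right]. \tag{30}$$

A small excess over the ABP kurtosis thus limits both the variance of the squared speed and the strength of tumbling, even when neither is resolved directly.

## VI. Discussion

We have shown that the exactly known ABP moments mark the lower edge of a large family of active processes. In [1] the kurtosis decides between two given models. By Eq. (15), the MSD together with the fourth moment at one time identifies the ABP among all reversible models. Eq. (20) extends the comparison to all orders, Eq. (25) to any MSD, and Eq. (28) to the generating function. The ABP attains each of these bounds, so none can be improved.

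Detailed balance of the propulsion cannot simply be dropped. Planar circle swimmers with equally likely angular velocities $\pm\Omega$ are isotropic and have $C(t)=e^{-D_rt}\cos\Omega t$. Their MSD lies below that of the reference ABP, so Eqs. (20) and (28) fail. Conversely, if stationary isotropic data of the form (1) violate Eq. (25), no choice of hidden variables can make the propulsion reversible.

One case remains open. We proved the finite-time bound at all orders only for scalar models. Some reversible models fall outside this class, such as those with a Gaussian speed that can change sign [7], or bodies with anisotropic rotational diffusion. Results 1, 3 and 4 apply to them as stated, but we have neither a proof nor a counterexample for Eq. (20).
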